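\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\DeclareMathOperator{\di}{div}

\begin{document}

\title[Euler--Boussinesq system with degenerate diffusion]{Global well-posedness of the inviscid Boussinesq system with heat diffusion of porous medium type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We couple the two-dimensional Euler equations, through buoyancy, to a nonnegative temperature with degenerate diffusion $\Delta\theta^m$, on a torus or in a periodic channel. For $1<m<3$ we prove that all data with bounded vorticity and bounded temperature generate a unique global solution, whose vorticity is bounded uniformly in time. For $m>3$ even local existence fails in this class. We also show that $C^\alpha$ regularity of the vorticity, $0<\alpha<1$, is propagated for all such data if and only if $(m-1)(1+\alpha)\le2$. The main tool is an estimate for a single porous medium equation with a log-Lipschitz drift: the gradient of a solution, although unbounded in general, is integrable along every trajectory of the drift.
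\end{abstract}

\maketitle

\section{Introduction}

This paper concerns an ideal incompressible fluid driven by buoyancy, whose heat conductivity vanishes at zero temperature. The equations are
\begin{equation}\label{EB}
\text{(EB-PME)}\quad
\left\{
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla\pi=\theta e_2,\\
&\partial_t\theta+u\cdot\nabla\theta=\Delta\theta^m,\\
&\di u=0,
\end{aligned}
\right.
\end{equation}
with $m>1$. The unknowns are the velocity $u$, the pressure $\pi$ and the temperature $\theta\ge0$. With $\T=\R/2\mathbb Z$, the domain $\Omega$ is either the torus $\T^2$ or the channel $\T\times(0,1)$. In the channel the walls are impermeable and insulated, that is, $u_2=\partial_2\theta^m=0$ on $\partial\Omega$. The conductivity is proportional to $\theta^{m-1}$. Such laws come from kinetic theory, where hard spheres give $m=3/2$ and Maxwell molecules give $m=2$.

The vorticity $\omega=\partial_1u_2-\partial_2u_1$ satisfies
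\begin{equation}\label{vort}
\partial_t\omega+u\cdot\nabla\omega=\partial_1\theta .
\end{equation}
A conductivity bounded away from zero is known to keep $\omega$ finite for all time, while without conduction singularities can form. In \eqref{EB} both regimes are present, since cold regions persist and are separated from warm ones by a free boundary. Our aim is to determine for which $m$ the diffusion still controls the vorticity.

We begin with a scalar result. Consider
\begin{equation}\label{PM}
\partial_t\theta+u\cdot\nabla\theta=\Delta\theta^m\qquad\text{in }\R^d\times(0,T],\quad d\ge2,
\end{equation}
with a given drift $u$. H\"older continuity for porous medium equations with drift was proved by Chung, Hwang, Kang and Kim \cite{CHKK} under integrability conditions on $u$ and $\nabla u$. The condition on $\nabla u$ was removed by Kim and Zhang \cite{KZ} and by Hwang and Zhang \cite{HZ}. The source in \eqref{vort}, however, contains a full derivative. For $m>2$ the gradient of $\theta$ is already unbounded for a planar travelling wave, and the focusing solutions of \cite{AG} show that even $\theta^{m-1}$ need not be Lipschitz. On the other hand, \eqref{vort} only involves the integral of $\nabla\theta$ along particle paths, and this is the quantity we estimate.

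\begin{definition}\label{D:reg}
We call $(u,\theta)$ a \emph{regular pair} on $\R^d\times[t_1,t_2]$ if $u$ is bounded, Lipschitz and divergence free, and $\theta$ is a bounded, continuous, strictly positive function which is of class $C^{2,1}$ and solves \eqref{PM} for $t>t_1$. A \emph{trajectory} is a solution of $X'(t)=u(X(t),t)$.
\end{definition}

The regularity and positivity in this definition are qualitative. The estimates below do not depend on a lower bound for $\theta$, or on any modulus of continuity of $\theta(\cdot,0)$.

\begin{theorem}[Gradient estimates along trajectories]\label{T:scalar}
Let $1<m<3$ and let $(u,\theta)$ be a regular pair on $\R^d\times[0,T]$. Assume that $\theta\le M$ and that, for some $\Lambda\ge1$,
\begin{equation}\label{LL}
|u(x,t)-u(y,t)|\le\Lambda|x-y|\log\Big(e+\frac1{|x-y|}\Big).
\end{equation}
Set $\Lambda_*=\Lambda\log(e+\Lambda)$.
\begin{itemize}
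\item[(i)] Every trajectory $X$ satisfies
\[
\int_0^T|\nabla\theta(X(t),t)|\,dt\le C(1+T)\Lambda_*^{1/2}.
\]
\item[(ii)] Let $0<\alpha<1$ and $(m-1)(1+\alpha)<2$. If two trajectories satisfy $|X-Y|\le\delta$ on $[0,T]$, then
\[
\int_0^T|\nabla\theta(X(t),t)-\nabla\theta(Y(t),t)|\,dt\le C(1+T)\Lambda_*\,\delta^\alpha .
\]
\item[(iii)] If $0<\alpha<1$ and $(m-1)(1+\alpha)=2$, the estimate in {\rm(ii)} holds with $1+\norm{\nabla u}_{L^\infty}$ in place of $\Lambda_*$.
\end{itemize}
The constants depend only on $d,m,M$ and $\alpha$.
\end{theorem}

The mechanism is the following. Suppose that a particle has temperature about $h$ at time $t$, and is no warmer at time $t+s$. By an intrinsic Harnack inequality there can then be no much warmer point within distance $\ell\sim(h^{m-1}s)^{1/2}$ of the particle. At this scale the H\"older estimate makes the equation uniformly parabolic, so that
\[
|\nabla\theta|\lesssim h/\ell\sim h^{(3-m)/2}s^{-1/2}.
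\]
The right side is integrable in $s$, and it is summable over dyadic levels $h$ exactly when $m<3$. It is essential for the coupled problem that the bound in (i) is sublinear in $\Lambda$. Our proof of the Harnack inequality follows the scheme of DiBenedetto \cite{DB}. The use of trajectories of the drift to follow the positivity set appears in \cite{KZ2}, for smooth drifts.

We return to (EB-PME). The data are always assumed to satisfy
\begin{equation}\label{data}
\begin{gathered}
u_0\in C(\overline\Omega),\qquad \di u_0=0,\qquad u_0\cdot e_2=0\ \text{ on }\partial\Omega,\\
\omega_0=\operatorname{curl}u_0\in L^\infty(\Omega),\qquad 0\le\theta_0\in L^\infty(\Omega).
\end{gathered}
\end{equation}

\begin{definition}[Yudovich solutions]\label{D:sol}
A \emph{Yudovich solution} of \eqref{EB} on $[0,T]$ is a pair $(u,\theta)$ with the following properties.
\begin{itemize}
\item[(i)] The field $u\in C(\overline\Omega\times[0,T])$ is divergence free and tangent to $\partial\Omega$. The functions $\omega=\operatorname{curl}u$ and $\theta\ge0$ belong to $L^\infty(\Omega\times(0,T))$.
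\item[(ii)] The identities
\begin{align*}
\int_0^T\!\!\int_\Omega\big(u\cdot\partial_t\psi+u\otimes u:\nabla\psi+\theta\psi_2\big)&=-\int_\Omega u_0\cdot\psi(\cdot,0),\\
\int_0^T\!\!\int_\Omega\big(\theta\,\partial_t\varphi+\theta\,u\cdot\nabla\varphi+\theta^m\Delta\varphi\big)&=-\int_\Omega\theta_0\,\varphi(\cdot,0)
\end{align*}
hold for all $\psi,\varphi\in C_c^\infty(\overline\Omega\times[0,T))$ with $\di\psi=0$, and with $\psi_2=\partial_2\varphi=0$ on $\partial\Omega$.
\end{itemize}
The solution is \emph{global} if this holds for every $T>0$.
\end{definition}

Let us review what is known. For $\theta\equiv0$, existence and uniqueness in this class is the theorem of Yudovich \cite{Y}. For linear diffusion, $m=1$, global regularity was proved by Chae \cite{C} and extended to rougher data by Hmidi and Keraani \cite{HK}. Danchin and Paicu \cite{DP} obtained the analogue of Yudovich's theorem, and bounded domains were treated in \cite{Z,H}. Temperature dependent conductivities were allowed by Li and Xu \cite{LX}; see also Melkemi and Maafa \cite{MM} for Yudovich data. These works deal with a uniformly parabolic heat equation.

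Degenerate conductivities were studied by D\'iaz and Galiano \cite{DG} for a viscous fluid, where the viscosity controls the velocity. With neither viscosity nor conduction, Chen and Hou \cite{CH1,CH2} proved finite time blow-up at a flat wall. To our knowledge, for the inviscid system \eqref{EB} neither global existence with bounded vorticity nor uniqueness was known for any $m>1$ when $\theta_0$ is allowed to vanish. Table \ref{tab} collects our results.

\begin{table}[ht]
\caption{Ranges of the parameters}\label{tab}
\begin{tabular}{|c|c|c|}
\hline
vorticity & unique global solution & no local solution\\
 & for all data & for some data\\
\hline\hline
$L^\infty$ & $1<m<3$ & $m>3$\\
 & (Theorem \ref{T:yud}) & (Theorem \ref{T:ill})\\
\hline
$C^\alpha$, $0<\alpha<1$ & $(m-1)(1+\alpha)\le2$ & $(m-1)(1+\alpha)>2$\\
 & (Theorem \ref{T:hol}) & (Theorem \ref{T:ill})\\
\hline
\end{tabular}
\end{table}

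The first of them extends Yudovich's theorem to (EB-PME).

\begin{theorem}[Bounded vorticity]\label{T:yud}
Let $1<m<3$. For all data satisfying \eqref{data}, the system \eqref{EB} has a global Yudovich solution, and it is the only Yudovich solution on any interval $[0,T]$. There are $C,\lambda>0$, depending on $m$ and the data, such that
\[
\norm{\omega(t)}_{L^\infty(\Omega)}\le C,\qquad
\norm{\theta(t)-\overline\theta}_{L^2(\Omega)}\le Ce^{-\lambda t}\qquad\text{for all }t\ge0,
\]
where $\overline\theta$ is the mean of $\theta_0$.
\end{theorem}

H\"older continuity of the vorticity is propagated with no further assumption on the temperature.

\begin{theorem}[H\"older continuous vorticity]\label{T:hol}
Let $m>1$, $0<\alpha<1$ and $(m-1)(1+\alpha)\le2$. If \eqref{data} holds and $\omega_0\in C^\alpha(\overline\Omega)$, then the solution of Theorem \ref{T:yud} satisfies
\[
\omega\in L^\infty(0,T;C^\alpha(\overline\Omega)),\qquad u\in L^\infty(0,T;C^{1,\alpha}(\overline\Omega))\qquad\text{for every }T>0.
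\]
\end{theorem}

The next theorem shows that the thresholds cannot be raised. In its statement $C^0$ is to be read as $L^\infty$.

\begin{theorem}[Nonexistence]\label{T:ill}
Let $0\le\alpha<1$ and $(m-1)(1+\alpha)>2$. Let $u_0=0$, and let $0\le\theta_0\in C(\overline\Omega)$ be equal to $|x-x_0|^{2/(m-1)}$ near some $x_0\in\Omega$. Then there is no $T>0$ for which \eqref{EB} has a Yudovich solution with $\omega\in L^\infty(0,T;C^\alpha(\overline\Omega))$.
\end{theorem}

\begin{remark}
Among all pairs $m>1$, $0\le\alpha<1$, the only one not decided by these theorems is $m=3$, $\alpha=0$. In Theorem \ref{T:ill} the conductivity $m\theta_0^{m-1}$ can be smooth, although $\theta_0$ is not. We make no claim about smooth $\theta_0$ when $m\ge3$, or about temperatures that change sign.
\end{remark}

Section 2 fixes the notation and records the known results that we use. In Section 3 we deduce Theorem \ref{T:scalar} from two local lemmas, which are established in Section 4. Theorems \ref{T:yud} and \ref{T:hol} are proved in Section 5, and Theorem \ref{T:ill} in Section 6. The appendix contains the proof of a stability lemma.

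\section{Preliminaries}

\subsection{Notation and local estimates}
We write
\[
k=m-1,\qquad Q_r=B_r\times(-r^2,0],\qquad\norm{f}_q=\norm{f}_{L^q}.
\]
The function $\eta_\varepsilon$ is a standard radial mollifier supported in $B_\varepsilon$. Constants denoted by $C$ may differ at each occurrence.

If $(b,v)$ is a regular pair, then $p=\frac mkv^k$ satisfies
\begin{equation}\label{press}
\mathcal P_b[p]:=\partial_tp+b\cdot\nabla p-kp\Delta p-|\nabla p|^2=0 .
\end{equation}

We use the H\"older estimate of \cite{CHKK,KZ,HZ} in the following form, which is the case of a bounded drift in \cite[Theorem A]{HZ}.

\begin{theorem}\label{T:cont}
Let $m>1$, and let $(b,v)$ be a regular pair on $\R^d\times[-1,0]$ with $v\le1$ and $|b|\le2$ in $Q_1$. Then $v$ is H\"older continuous in $Q_{1/2}$, with exponent and norm depending only on $d$ and $m$.
\end{theorem}

\begin{corollary}\label{C:grad}
Assume in addition that $v(0,0)\ge\mu>0$. There is $r=r(d,m,\mu)>0$ such that, for every $\beta\in(0,1)$,
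\[
\norm{\nabla v(\cdot,0)}_{C^\beta(\overline B_r)}\le C(d,m,\mu,\beta).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{T:cont} we have $v\ge\mu/2$ in some $Q_{4r}\subset Q_{1/2}$. There $w=v^m$ solves $\partial_tw=mv^k\Delta w-b\cdot\nabla w$. This equation is uniformly parabolic, with a H\"older continuous leading coefficient and a bounded drift. The interior $W^{2,1}_q$ estimates \cite[Chapter IV]{LSU} apply for every $q<\infty$, and the parabolic Sobolev embedding gives the claim.
\end{proof}

\subsection{Periodic solutions}
In the channel we extend $u_1,\theta$ evenly and $u_2,\omega$ oddly in $x_2$, and we put $\sigma(x)=\operatorname{sign}\sin(\pi x_2)$. On the torus we put $\sigma=1$. In both cases all functions are now defined on $\T^2$, and we identify them with periodic functions on $\R^2$. A bar denotes the mean over $\T^2$.

The identities in Definition \ref{D:sol} are equivalent to \eqref{PM} together with
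\begin{equation}\label{vortT}
\partial_t\omega+\di(u\omega)=\partial_1(\sigma\theta),\qquad
u=\overline u(t)+\nabla^\perp\Delta^{-1}\omega,
\end{equation}
in the sense of distributions on $\T^2$ and with the given initial data. Here
\[
\overline u(t)=\overline{u_0}+t\,\overline{\sigma\theta_0}\,e_2 .
\]
We take $\theta$ weakly continuous in time. Its mean $\overline\theta$ is conserved. If $\overline\theta=0$, then $\theta\equiv0$ and Theorems \ref{T:yud} and \ref{T:hol} are classical \cite{Y,MP}. We therefore assume $\overline\theta>0$, and set
\begin{equation}\label{th0n}
\theta_0^n=\Big(1-\frac1n\Big)\eta_{1/n}*\theta_0+\frac{\overline\theta}n .
\end{equation}
These functions are smooth, have mean $\overline\theta$, satisfy $0<\theta^n_0\le\norm{\theta_0}_\infty$, and converge to $\theta_0$ in $L^1$.

We recall some standard facts on the Biot--Savart law; see \cite{Y,MP}. A divergence free field $u$ on $\T^2$ with bounded vorticity satisfies \eqref{LL} with $\Lambda=C(1+\norm\omega_\infty)$, and
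\begin{equation}\label{CZ}
\norm{\nabla u}_q\le Cq\norm\omega_\infty,\qquad 2\le q<\infty .
\end{equation}
For $0<\varepsilon<1/e$, \eqref{LL} implies
\begin{equation}\label{moll}
\norm{\nabla(\eta_\varepsilon*u)}_\infty+\varepsilon^{-1}\norm{u-\eta_\varepsilon*u}_\infty\le C\Lambda\log(1/\varepsilon).
\end{equation}
If $u$ is tangent to $\partial\Omega$ and $0<\beta<1$, we also have the Schauder estimate $\norm{\nabla u}_{C^\beta(\overline\Omega)}\le C\norm\omega_{C^\beta(\overline\Omega)}$, and
\begin{equation}\label{log}
\norm{\nabla u}_{L^\infty(\Omega)}\le C(1+\norm\omega_\infty)\log\big(e+\norm\omega_{C^\beta(\overline\Omega)}\big).
\end{equation}
Indeed, averaging over $B_r(x)\cap\Omega$ bounds $|\nabla u(x)|$ by $Cr^{-2/q}\norm{\nabla u}_q+Cr^\beta\norm\omega_{C^\beta}$, and one takes $r^{-\beta}=e+\norm\omega_{C^\beta}$ and $q=2\log(1/r)$.

Let $u$ be a periodic, Lipschitz, divergence free drift, and let the initial value be smooth, positive and periodic. Then \eqref{PM} has a unique periodic classical solution, which stays between the minimum and the maximum of its initial value \cite{LSU}. This produces regular pairs. The following lemma, proved in the appendix, connects them with weak solutions.

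\begin{lemma}\label{L:stab}
Let $m>1$. Let $u\in C(\T^2\times[0,T])$ be divergence free with bounded vorticity, and let $\theta\ge0$ be a bounded distributional solution of \eqref{PM} with initial value $\theta_0\not\equiv0$.
\begin{itemize}
\item[(i)] Let $(u^n,\theta^n)$ be periodic regular pairs with initial values \eqref{th0n}, such that $u^n\to u$ uniformly. Then $\theta^n\to\theta$ in $L^1(\T^2\times(0,T))$.
\item[(ii)] Let $(v,\vartheta)$ be a periodic regular pair with $\nabla\vartheta\in L^1(\T^2\times(0,T))$. Then, for almost every $t$,
\begin{equation}\label{L1}
\norm{\theta(t)-\vartheta(t)}_1\le\norm{\theta_0-\vartheta(0)}_1+\int_0^t\!\!\int_{\T^2}|u-v|\,|\nabla\vartheta| .
\end{equation}
\end{itemize}
\end{lemma}

\section{Proof of Theorem \ref{T:scalar}}

Throughout this section $(u,\theta)$ is a regular pair on $\R^d\times[0,T]$. At temperature $h$, diffusion acts over the distance $(h^k\tau)^{1/2}$ in time $\tau$. We call a pair $(h,\tau)$ of positive numbers \emph{admissible} if
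\begin{equation}\label{adm}
|u(x,t)-u(y,t)|\le\frac{|x-y|+(h^k\tau)^{1/2}}\tau\qquad\text{for all }x,y,t .
\end{equation}
An admissible pair remains admissible when $h$ is increased or $\tau$ is decreased.

The first lemma says that a particle which is cold at time $t_*$ had cold surroundings shortly before.

\begin{lemma}[Backward bound]\label{L:back}
There are $c_0\in(0,1/2)$ and $K>1$, depending only on $d$ and $m$, with the following property. Let $X$ be a trajectory, and suppose that
\begin{equation}\label{hyp}
(h,\tau)\text{ is admissible},\qquad\tau\le t_*\le T,\qquad\theta(X(t_*),t_*)\le h .
\end{equation}
Then $\theta(y,t)\le Kh$ whenever $0<t_*-t\le c_0\tau$ and $|y-X(t)|\le c_0(h^k(t_*-t))^{1/2}$.
\end{lemma}

If the temperature of the particle was comparable to $h$ at the earlier time, we obtain a gradient bound.

\begin{lemma}[Local gradient bound]\label{L:loc}
There is $c_1=c_1(d,m)>0$ with the following property. Assume \eqref{hyp}, and let $t$ satisfy $0<t_*-t\le c_0\tau/2$ and $\theta(X(t),t)\ge h/2$. Put $\ell=c_1(h^k(t_*-t))^{1/2}$. Then, for $0<\beta<1$ and $|y-X(t)|\le\ell$,
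\begin{equation}\label{loc}
\begin{gathered}
|\nabla\theta(X(t),t)|\le C\frac h\ell,\\
|\nabla\theta(y,t)-\nabla\theta(X(t),t)|\le C\frac h{\ell^{1+\beta}}|y-X(t)|^\beta,
\end{gathered}
\end{equation}
where $C=C(d,m,\beta)$.
\end{lemma}

We postpone the proofs to Section 4 and integrate these bounds in time. Let $\theta\le M$, and let $\mathcal H=\{2^{-j}M:j=0,1,\dots\}$. For a trajectory $X$, the sets
\[
E_h=\{t\in(0,T]:h/2<\theta(X(t),t)\le h\},\qquad h\in\mathcal H,
\]
form a partition of $(0,T]$. We write $h_X(t)=h$ for $t\in E_h$.

\begin{lemma}[Estimate at one level]\label{L:main}
For each $h\in\mathcal H$, let $\tau_h\in(0,1]$ be such that $(h,\tau_h)$ is admissible. For every trajectory $X$ there is a measurable function $\ell_X>0$ such that \eqref{loc} holds for almost every $t$, with $h=h_X(t)$ and $\ell=\ell_X(t)$. Moreover, for $0\le\beta<1$,
\begin{equation}\label{level}
\int_{E_h}\frac{h}{\ell_X^{1+\beta}}\,dt\le C(d,m,\beta)\,(1+T)\,h^{1-\frac{k(1+\beta)}2}\,\tau_h^{-\frac{1+\beta}2}.
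\end{equation}
\end{lemma}

\begin{proof}
Fix $h$. Define
\[
t_0=T,\qquad t_{i+1}=t_i-\frac{c_0}4\min\{\tau_h,t_i\},\qquad J_i=(t_{i+1},t_i].
\]
Then $t_i\downarrow0$, so the intervals $J_i$ cover $(0,T]$.

Suppose that $E_h\cap J_i\ne\emptyset$. Let $t_*=\sup(E_h\cap J_i)$ and $\tau=\min\{\tau_h,t_*\}$. By continuity $\theta(X(t_*),t_*)\le h$, so \eqref{hyp} holds. Since $t_*\ge t_i/2$, we have $|J_i|\le c_0\tau/2$. Lemma \ref{L:loc} therefore applies at every $t\in E_h\cap J_i$ other than $t_*$, with
\[
\ell_X(t)=c_1\big(h^k(t_*-t)\big)^{1/2}.
\]

Put $\gamma=(1+\beta)/2<1$. For $t\in J_i$ we have $\min\{\tau_h,t\}\le4|J_i|/c_0$, and hence
\[
\int_{E_h\cap J_i}(t_*-t)^{-\gamma}\,dt\le\frac{|J_i|^{1-\gamma}}{1-\gamma}\le C\int_{J_i}\min\{\tau_h,t\}^{-\gamma}\,dt .
\]
The sum of the right sides over $i$ is at most $C(1+T)\tau_h^{-\gamma}$. This gives \eqref{level}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:scalar}]
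We first choose $\tau_h$. Put
\[
A=k+4,\qquad\mathcal L=\log(e+\Lambda+1/h),\qquad\tau_h=(A\Lambda\mathcal L)^{-1},\qquad r=(h^k\tau_h)^{1/2}.
\]
Each of $1/h$, $\Lambda$ and $\mathcal L$ is at most $e^{\mathcal L}$. Thus $1/r\le\sqrt A\,e^{(1+k/2)\mathcal L}$, and
\[
\log(e+1/r)\le\log(2\sqrt A)+(1+k/2)\mathcal L\le A\mathcal L .
\]
The function $z\log(e+1/z)$ is increasing, so it is bounded by $(z+r)\log(e+1/r)$ for all $z>0$. It follows from \eqref{LL} that $(h,\tau_h)$ is admissible. We also have
\[
\tau_h^{-1}\le C\Lambda_*\log(e+1/h).
\]
If $0\le\beta<1$ and $k(1+\beta)<2$, we can therefore sum \eqref{level} over $\mathcal H$, and we find
\begin{equation}\label{sum}
\int_0^T\frac{h_X}{\ell_X^{1+\beta}}\,dt\le C(1+T)\Lambda_*^{\frac{1+\beta}2}.
\end{equation}
The case $\beta=0$, together with \eqref{loc}, proves (i).

Now let $|X-Y|\le\delta$ and $0<\beta<1$. We claim that, for almost every $t$,
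\begin{equation}\label{two}
|\nabla\theta(X,t)-\nabla\theta(Y,t)|\le C(g_X+g_Y),\qquad
g_X=\frac{h_X}{\ell_X}\min\Big\{1,\frac\delta{\ell_X}\Big\}^\beta .
\end{equation}
If $\delta\le\ell_X$ or $\delta\le\ell_Y$, this is the second inequality in \eqref{loc}, centred at $X$ or at $Y$. Otherwise it follows from the first inequality, applied at both points. Taking $\beta=\alpha$ and using \eqref{sum}, we obtain (ii).

For (iii) we apply Lemma \ref{L:main} with $\tau_h^{-1}=S:=1+\norm{\nabla u}_\infty$ for all $h$, and we fix $\beta\in(\alpha,1)$. Write $\rho_h=h^{k/2}$. Since $k(1+\alpha)=2$, we have
\[
h^{1-k/2}=\rho_h^\alpha,\qquad h^{1-k(1+\beta)/2}=\rho_h^{\alpha-\beta}.
\]
We use \eqref{level} with exponent $0$ when $\rho_h\le\delta$, and with exponent $\beta$ otherwise. This gives
\[
\int_0^Tg_X\,dt\le C(1+T)S\Big(\sum_{\rho_h\le\delta}\rho_h^\alpha+\delta^\beta\sum_{\rho_h>\delta}\rho_h^{\alpha-\beta}\Big)\le C(1+T)S\,\delta^\alpha,
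\]
because both series are geometric. The same bound holds for $g_Y$, and \eqref{two} yields (iii).
\end{proof}

For large times we need a variant of (i).

\begin{corollary}\label{C:int}
Under the assumptions of Theorem \ref{T:scalar}, let $0<\beta<1$ satisfy $k(1+\beta)<2$. Then, for every trajectory $X$ and all $a\in\R$, $\delta>0$ and $0\le t_1<T$,
\[
\int_{t_1}^T|\nabla\theta(X(t),t)|\,dt\le\frac C{\delta^{1+d/2}}\int_{t_1}^T\norm{\theta(t)-a}_{L^2(B_\delta(X(t)))}dt+C(1+T)\Lambda_*\delta^\beta .
\]
\end{corollary}

\begin{proof}
If $\ell_X(t)<\delta$, then $|\nabla\theta(X,t)|\le C\delta^\beta h_X\ell_X^{-1-\beta}$ by \eqref{loc}. If $\ell_X(t)\ge\delta$, the same quantity bounds $|\nabla\theta-\eta_\delta*\nabla\theta|$ at $X(t)$. Finally, $\eta_\delta*\nabla\theta=\nabla\eta_\delta*(\theta-a)$ and $\norm{\nabla\eta_\delta}_2=C\delta^{-1-d/2}$. We conclude by \eqref{sum}.
\end{proof}

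\section{Proofs of the two lemmas}

\subsection{Intrinsic scaling along a trajectory}
Given a trajectory $Y$, a time $t_0$ and numbers $h,\tau>0$, we put $\rho=(h^k\tau)^{1/2}$. With $t'=t_0+\tau t$, we define
\begin{equation}\label{scale}
\begin{aligned}
v(x,t)&=h^{-1}\theta(Y(t')+\rho x,t'),\\
b(x,t)&=\frac\tau\rho\big(u(Y(t')+\rho x,t')-u(Y(t'),t')\big).
\end{aligned}
\end{equation}
Then $(b,v)$ is again a regular pair. For $0<\varepsilon\le1$, it follows from \eqref{adm} that
\begin{equation}\label{smallb}
|b(x,t)|\le\varepsilon(1+|x|)\qquad\text{if }(h,\tau/\varepsilon^2)\text{ is admissible}.
\end{equation}

\subsection{A Harnack inequality}
As in \cite{DB}, we combine a choice of scale, the H\"older estimate and an expanding subsolution. We take the subsolution strict, so that it absorbs the drift.

\begin{proposition}\label{P:har}
There are $\varepsilon_0,\gamma_0\in(0,1)$ and $L_0\ge1$, depending only on $d$ and $m$, with the following property. Let $(b,v)$ be a regular pair on $\R^d\times[-1,L_0]$ with $|b|\le\varepsilon_0(1+|x|)$ and $v(0,0)\ge1$. Then $v(\cdot,L_0)\ge\gamma_0$ on $\overline B_1$.
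\end{proposition}

\begin{proof}
Put
\[
\nu=\frac1{2dk+4},\qquad N=\frac{2dk+2}k,\qquad\text{so that}\quad\frac1\nu-2=kN .
\]

\emph{Step 1: a ball on which $v$ is large.}
Let $P_r=\overline B_r\times[-r^2,0]$. The function $f(r)=(1-r)^N\max_{P_r}v$ is continuous on $[0,1]$, with $f(0)\ge1$ and $f(1)=0$. Let $r_0$ be the largest solution of $f(r)=1$, and put
\[
\delta=\frac{1-r_0}2,\qquad H=(2\delta)^{-N},\qquad H_1=\delta^{-N}\ge1 .
\]
There is a point $(y,s)\in P_{r_0}$ with $v(y,s)=H$. Moreover $v\le H_1$ on $P_{r_0+\delta}$, and this set contains $\overline B_\delta(y)\times[s-\delta^2,s]$.

The function $H_1^{-1}v(y+\delta x,s+\delta^2H_1^{-k}t)$ is at most $1$ in $Q_1$ and equals $2^{-N}$ at the origin. Its drift is $\delta H_1^{-k}b$, which is bounded by $2$ in $Q_1$. By Theorem \ref{T:cont} there is $\kappa=\kappa(d,m)\in(0,1/2)$ such that
\begin{equation}\label{ball}
v(\cdot,s)>H/2\qquad\text{on }\overline B_{\kappa\delta}(y).
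\end{equation}

\emph{Step 2: expansion of positivity.}
Define $a>0$ and $L_0$, which depend only on $d$ and $m$, by
\[
\nu a^{1/\nu}=\frac mk\,2^{-k}\Big(\frac\kappa2\Big)^{kN},\qquad L_0=\max\{1,(3/a)^{1/\nu}\}.
\]
For $s\le t\le L_0$ let
\[
\xi=t-s+(\kappa\delta/a)^{1/\nu},\qquad R=a\xi^\nu,\qquad
\underline p(x,t)=\frac\nu\xi\big(R^2-|x-y|^2\big)_+ .
\]
At $t=s$ we have $R=\kappa\delta$, and
\[
\max\underline p(\cdot,s)=\nu a^{1/\nu}R^{-kN}=\frac mk\Big(\frac H2\Big)^k .
\]
By \eqref{ball} and the positivity of $v$, we have $\underline p<p:=\frac mkv^k$ everywhere at time $s$.

On the set $\{\underline p>0\}$ we compute
\[
\partial_t\underline p=-\frac{\underline p}\xi+\frac{2\nu^2R^2}{\xi^2},\qquad
\Delta\underline p=-\frac{2d\nu}\xi,\qquad
|\nabla\underline p|^2=\frac{4\nu^2R^2}{\xi^2}-\frac{4\nu\underline p}\xi .
\]
Since $(2dk+4)\nu=1$, this gives
\[
\mathcal P_b[\underline p]=-\frac{2\nu^2R^2}{\xi^2}+b\cdot\nabla\underline p\le\frac{2\nu R}\xi\Big(|b|-\frac{\nu R}\xi\Big).
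\]
We have $\xi\le3L_0$. Therefore $\nu R/\xi\ge\nu a(3L_0)^{\nu-1}$, and $|b|\le\varepsilon_0(2+a(3L_0)^\nu)$ on the support of $\underline p$. We fix $\varepsilon_0=\varepsilon_0(d,m)$ so small that $\mathcal P_b[\underline p]<0$ on $\{\underline p>0\}$.

Suppose that $\underline p$ touches $p$ at a first time in $(s,L_0]$. At a touching point we have $\underline p=p>0$, $\nabla\underline p=\nabla p$, $\Delta\underline p\le\Delta p$ and $\partial_t\underline p\ge\partial_tp$. Then $\mathcal P_b[\underline p]\ge\mathcal P_b[p]=0$ by \eqref{press}, a contradiction. Hence $\underline p<p$ up to time $L_0$.

At $t=L_0$ we have $\xi\ge L_0$, and so $R\ge3$. For $|x|\le1$ we have $|x-y|\le2$. It follows that $p(x,L_0)\ge5\nu/(3L_0)$, which proves the proposition.
\end{proof}

\subsection{Proofs of Lemmas \ref{L:back} and \ref{L:loc}}

\begin{proof}[Proof of Lemma \ref{L:back}]
Let $K=2/\gamma_0$ and $c_0=\varepsilon_0^2/(36L_0)$. Suppose that $\theta(y,t)>Kh$ at a point as in the statement, and put $s=t_*-t$. Let $Y$ be the trajectory with $Y(t)=y$.

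We apply the scaling \eqref{scale} along $Y$ at time $t$, with the parameters $(Kh,s/L_0)$. Since $t-s/L_0\ge t_*-2c_0\tau>0$, the rescaled pair is defined on $\R^d\times[-1,L_0]$. Since $s/(L_0\varepsilon_0^2)\le\tau$, \eqref{smallb} holds with $\varepsilon=\varepsilon_0$. Proposition \ref{P:har} gives
\begin{equation}\label{hot}
\theta(x,t_*)\ge\gamma_0Kh=2h\qquad\text{for }|x-Y(t_*)|\le(h^ks/L_0)^{1/2}.
\end{equation}

On the other hand, \eqref{adm}, Gronwall's inequality and $s\le c_0\tau$ yield
\begin{align*}
|X(t_*)-Y(t_*)|&\le e^{s/\tau}\Big(|X(t)-y|+\frac s\tau(h^k\tau)^{1/2}\Big)\\
&\le e\,(c_0+\sqrt{c_0})(h^ks)^{1/2}\le(h^ks/L_0)^{1/2}.
\end{align*}
Thus \eqref{hot} applies at $x=X(t_*)$, contrary to \eqref{hyp}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:loc}]
Put $s=t_*-t$. For $t'\in[t-s,t]$ we have $s\le t_*-t'\le c_0\tau$. By Lemma \ref{L:back}, $\theta(\cdot,t')\le Kh$ in the ball of radius $\rho=c_0(h^ks)^{1/2}$ about $X(t')$.

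We apply \eqref{scale} along $X$ at time $t$, with the admissible parameters $(Kh,c_0^2K^{-k}s)$. The corresponding length is exactly $\rho$. The rescaled pair satisfies $v\le1$ and $|b|\le2$ in $Q_1$, and $v(0,0)\ge1/(2K)$. Corollary \ref{C:grad} gives \eqref{loc} with $\ell=r\rho$, that is, with $c_1=rc_0$.
\end{proof}

\section{Proofs of Theorem \ref{T:yud} and Theorem \ref{T:hol}}

We construct approximate solutions by mollifying and delaying the velocity. Set $U^n(t)=u_0$ for $t\le0$, and for $t\ge0$ solve on $\T^2$
\begin{equation}\label{app}
\left\{
\begin{aligned}
&u^n(t)=\eta_{1/n}*U^n(t-1/n),\\
&\partial_t\theta^n+u^n\cdot\nabla\theta^n=\Delta(\theta^n)^m,&&\theta^n(0)=\theta_0^n,\\
&\partial_t\omega^n+\di(u^n\omega^n)=\partial_1(\sigma\theta^n),&&\omega^n(0)=\omega_0,\\
&U^n=\overline u(t)+\nabla^\perp\Delta^{-1}\omega^n .
\end{aligned}
\right.
\end{equation}
These equations are solved one after the other on successive intervals of length $1/n$. At each stage $\omega^n$ is bounded and has mean zero. The third equation shows that $u^n$ is Lipschitz in time, so $(u^n,\theta^n)$ is a regular pair, with $\theta^n\le\norm{\theta_0}_\infty$. In the channel the parities in $x_2$ are preserved, so trajectories do not cross the walls. For every trajectory $X$ of $u^n$ in $\Omega$ we then have
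\begin{equation}\label{duh}
\omega^n(X(t),t)=\omega_0(X(0))+\int_0^t\partial_1\theta^n(X(s),s)\,ds .
\end{equation}
The constants below do not depend on $n$.

\begin{proof}[Proof of Theorem \ref{T:yud}]
We divide the proof into four parts.

\smallskip
$\bullet$ (A polynomial bound.) Let $W=1+\sup_{t\le T}\norm{\omega^n(t)}_\infty$, which is finite. On $[0,T]$ the drift $u^n$ satisfies \eqref{LL} with $\Lambda=CW$. By \eqref{duh} and Theorem \ref{T:scalar}(i),
\[
W\le1+\norm{\omega_0}_\infty+C(1+T)\big(W\log(e+W)\big)^{1/2}\le C(1+T)W^{2/3}.
\]
Hence $W\le C(1+T)^3$, and $\Lambda_*\le C(1+T)^4$.

\smallskip
$\bullet$ (A bound uniform in time.) Let $q=(m+1)/2$, and let $\mu(t)^q$ be the mean of $(\theta^n)^q$. By Jensen's inequality $\mu\ge\overline\theta$. We use Poincar\'e's inequality and the bound $|z^q-\mu^q|\ge\mu^{q-1}|z-\mu|$ for $z\ge0$. They give
\begin{align*}
\frac d{dt}\norm{\theta^n-\overline\theta}_2^2=-\frac{2m}{q^2}\norm{\nabla(\theta^n)^q}_2^2
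&\le-c\,\mu^{k}\norm{\theta^n-\mu}_2^2\\
&\le-c\,\overline\theta^{\,k}\norm{\theta^n-\overline\theta}_2^2 ,
\end{align*}
with $c=c(m)>0$. Therefore, for some $\lambda>0$,
\begin{equation}\label{decay}
\norm{\theta^n(t)-\overline\theta}_2\le Ce^{-\lambda t}.
\end{equation}

Fix $\beta\in(0,1)$ with $k(1+\beta)<2$. For $j=0,1,\dots$ we apply Corollary \ref{C:int} with $t_1=j$, $T=j+1$, $a=\overline\theta$ and $\delta=e^{-\lambda j/4}$. We find
\[
\int_j^{j+1}|\nabla\theta^n(X(t),t)|\,dt\le Ce^{-\lambda j/2}+C(1+j)^5e^{-\beta\lambda j/4}.
\]
Summing over $j$ and using \eqref{duh}, we obtain
\begin{equation}\label{unif}
\sup_X\int_0^\infty|\nabla\theta^n(X(t),t)|\,dt\le C,\qquad\sup_{t\ge0}\norm{\omega^n(t)}_\infty\le C .
\end{equation}

\smallskip
$\bullet$ (Existence.) By \eqref{unif} the fields $U^n$ are uniformly log-Lipschitz in $x$. By \eqref{app}, $\partial_tU^n$ is bounded in $L^\infty(0,T;L^2)$ for every $T$. Along a subsequence, $U^n$ and $u^n$ therefore converge locally uniformly to the same field $u$, and $\omega^n\to\operatorname{curl}u$ weakly-$*$ in $L^\infty$.

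The flows preserve area, so \eqref{unif} bounds $\nabla\theta^n$ in $L^1(\T^2\times(0,\infty))$. By \eqref{L1},
\[
\sup_{t\le T}\norm{\theta^n(t)-\theta^l(t)}_1\le\norm{\theta_0^n-\theta_0^l}_1+C\sup_{t\le T}\norm{u^n(t)-u^l(t)}_\infty .
\]
Thus $\theta^n$ converges in $C([0,T];L^1)$ for every $T$. Since it is uniformly bounded, we can pass to the limit in \eqref{app}. The limit solves \eqref{PM} and \eqref{vortT}, so it is a global Yudovich solution. It inherits the bounds asserted in the theorem from \eqref{decay} and \eqref{unif}.

\smallskip
$\bullet$ (Uniqueness.) The temperature equation is stable in $L^1$, so we work in $L^1$ throughout. In this space each singular integral, and each gradient of the velocity, costs a logarithm. We keep track of these losses with a weighted sum of two quantities.

Let $(u^{(i)},\theta^{(i)})$, $i=1,2$, be Yudovich solutions with the same data. Denote by $w$, $\varpi$ and $\Theta$ the differences (first minus second) of the velocities, vorticities and temperatures. Then $w$ has mean zero. We work on a time interval of length at most $1$. In this part, constants depend only on $m$ and on the $L^\infty$ bounds for $\omega^{(i)}$ and $\theta^{(i)}$.

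Fix $\varepsilon\in(0,1/e)$, and put
\[
L=\log(1/\varepsilon),\qquad v=\eta_\varepsilon*u^{(1)},\qquad w_\varepsilon=\eta_\varepsilon*w,\qquad D_t=\partial_t+v\cdot\nabla .
\]
By \eqref{vortT}, $v$ and $w_\varepsilon$ are smooth in $x$ and Lipschitz in $t$. By \eqref{moll},
\begin{equation}\label{err}
\norm{\nabla v}_\infty\le CL,\qquad\norm{v-u^{(1)}}_\infty+\norm{w-w_\varepsilon}_\infty\le C\varepsilon L .
\end{equation}

The difference of the vorticity equations is
\[
D_t\varpi=\di G,\qquad G=(v-u^{(1)})\varpi-w\,\omega^{(2)}+\sigma\Theta e_1 .
\]
Let $F$ be the bounded vector field obtained by solving
\begin{equation}\label{F}
D_tF=(F\cdot\nabla)v+G,\qquad F(0)=0,
\end{equation}
along the trajectories of $v$. Since $\di v=0$, the divergence of \eqref{F} is $D_t\di F=\di G$. The field $v$ is smooth in $x$, so distributional solutions of this transport equation are unique. Hence $\varpi=\di F$.

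It follows that $w_\varepsilon=\mathcal K_\varepsilon*F$, where the entries of the matrix $\mathcal K_\varepsilon$ are, up to sign, second derivatives of the mollified Green function of $\T^2$. They satisfy $|\nabla^j\mathcal K_\varepsilon(x)|\le C(|x|+\varepsilon)^{-2-j}$ on $[-1,1]^2$ for $j=0,1$. Consequently
\begin{equation}\label{ker}
\int_{[-1,1]^2}\big(|\mathcal K_\varepsilon|+|x|\,|\nabla\mathcal K_\varepsilon|\big)\,dx\le CL .
\end{equation}
We shall estimate
\[
\Phi(t)=\varepsilon+\norm{F(t)}_1+\frac1L\int_0^t\norm{D_tw_\varepsilon(s)}_1\,ds .
\]
By \eqref{err} and \eqref{ker},
\begin{equation}\label{w}
\norm{w(t)}_1\le CL\,\Phi(t).
\end{equation}

Next we estimate $\Theta$. Let $\vartheta$ solve \eqref{PM} with drift $v$ and initial value $\theta^n_0$, where $n$ is so large that $\norm{\theta_0-\theta_0^n}_1\le\varepsilon$. Let $X(t,a)$ be the flow of $v$. The field $v$ satisfies \eqref{LL} uniformly in $\varepsilon$, so Theorem \ref{T:scalar}(i) gives
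\[
\sup_a\int_0^t|\nabla\vartheta(X(s,a),s)|\,ds\le C .
\]
The flow preserves area. Therefore $\int_0^t\norm{\nabla\vartheta}_1\,ds\le C$ and, since $w_\varepsilon(0)=0$,
\[
\int_0^t\!\!\int_{\T^2}|w_\varepsilon|\,|\nabla\vartheta|
\le C\int_{\T^2}\sup_{s\le t}|w_\varepsilon(X(s,a),s)|\,da
\le C\int_0^t\norm{D_tw_\varepsilon(s)}_1\,ds .
\]
By \eqref{err}, $|u^{(i)}-v|\le|w_\varepsilon|+C\varepsilon L$ for $i=1,2$. We compare each $\theta^{(i)}$ with $\vartheta$ by means of \eqref{L1}, and obtain for almost every $t$
\begin{equation}\label{Th}
\norm{\Theta(t)}_1\le CL\,\Phi(t).
\end{equation}

From \eqref{err}, \eqref{w} and \eqref{Th} we get $\norm G_1\le CL\Phi$. Integrating \eqref{F} along trajectories then gives
\begin{equation}\label{F1}
\norm{F(t)}_1\le CL\int_0^t\Phi\,ds .
\end{equation}
Convolving \eqref{F} with $\mathcal K_\varepsilon$ and using $\di v=0$, we find
\[
D_tw_\varepsilon(x)=\mathcal K_\varepsilon*\big((F\cdot\nabla)v+G\big)(x)+\int_{\T^2}\big[(v(x)-v(y))\cdot\nabla\mathcal K_\varepsilon(x-y)\big]F(y)\,dy .
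\]
By \eqref{err} and \eqref{ker},
\begin{equation}\label{Dw}
\norm{D_tw_\varepsilon}_1\le CL^2\norm F_1+CL\norm G_1\le CL^2\Phi .
\end{equation}

Combining \eqref{F1} and \eqref{Dw}, we arrive at $\Phi(t)\le\varepsilon+C_0L\int_0^t\Phi\,ds$, with $C_0\ge1$ independent of $\varepsilon$. Gronwall's inequality gives $\Phi(t)\le\varepsilon^{1-C_0t}$. Letting $\varepsilon\to0$ in \eqref{w} and \eqref{Th}, we see that the two solutions agree for $t\le1/(2C_0)$. The constant $C_0$ depends only on $m$ and the $L^\infty$ bounds, so finitely many repetitions cover $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hol}]
The hypothesis implies $m<3$, so \eqref{unif} holds. In particular $u^n$ satisfies \eqref{LL} with $\Lambda$ independent of $n$ and $t$. Fix $T>0$ and $\beta\in(0,\alpha)$, so that $k(1+\beta)<2$. In this proof the constants may depend on $T$. Put
\[
I(t)=\int_0^t\norm{\nabla u^n(s)}_\infty\,ds .
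\]

Let $x,y\in\Omega$ and $t\le T$. The trajectories that reach $x$ and $y$ at time $t$ stay within distance $\delta=e^{I(t)}|x-y|$ of each other on $[0,t]$. By \eqref{duh} and Theorem \ref{T:scalar}(ii), applied on $[0,t]$,
\[
\norm{\omega^n(t)}_{C^\beta(\overline\Omega)}\le Ce^{\beta I(t)} .
\]
Since $I$ is nondecreasing, \eqref{log} gives
\[
I'(t)=\norm{\nabla u^n(t)}_\infty\le\sup_{s\le t}\norm{\nabla U^n(s)}_\infty\le C(1+I(t)).
\]
Hence $I$ and $\norm{\nabla u^n}_\infty$ are bounded on $[0,T]$, uniformly in $n$.

We now repeat the estimate of \eqref{duh} with the exponent $\alpha$, using part (ii) or part (iii) of Theorem \ref{T:scalar}. This gives $\norm{\omega^n(t)}_{C^\alpha(\overline\Omega)}\le C$ on $[0,T]$. The bound passes to the limit, and the Schauder estimate gives the assertion for $u$.
\end{proof}

\section{Proof of Theorem \ref{T:ill}}

Suppose that such a solution exists. Put $a=2/k$, so that the hypothesis reads $a<1+\alpha$. Let $X$ solve $X'=u(X,t)$ with $X(0)=x_0$. For small $\delta>0$ put $S=C_1\log(1/\delta)$. By \eqref{LL}, we can choose $C_1$ independent of $\delta$ so that
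\begin{equation}\label{S}
|u(x,t)-X'(t)|\le\tfrac S2\big(|x-X(t)|+\delta\big)\qquad\text{for all }x\in\R^2 .
\end{equation}
The constants below are also independent of $\delta$. We show that the temperature keeps its profile at scale $\delta$ for a time of order $1/S$, and that this creates too much vorticity.

\smallskip
$\bullet$ (An upper barrier.) Choose $A$ such that $\frac mk\theta_0^k\le A|x-x_0|^2$ on $\R^2$, and put
\[
\overline p(x,t)=Ae^{4St}\big(|x-X(t)|^2+\delta^2\big).
\]
Let $(u^n,\theta^n)$ be as in Lemma \ref{L:stab}(i), with $u^n$ a mollification of $u$. Both $u^n$ and $\theta_0^n$ converge uniformly. For large $n$, the function $p^n=\frac mk(\theta^n)^k$ therefore satisfies $p^n<\overline p$ at $t=0$, and \eqref{S} holds for $u^n$ with $S$ in place of $S/2$.

Since $2|z|(|z|+\delta)\le3(|z|^2+\delta^2)$, we obtain for $t\le1/S$
\[
\mathcal P_{u^n}[\overline p]\ge\big(4S-3S-(4k+4)Ae^4\big)\overline p>0,
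\]
provided $\delta$ is small. The function $p^n$ is bounded, while $\overline p\to\infty$ as $|x|\to\infty$. The touching argument in the proof of Proposition \ref{P:har} then gives $p^n<\overline p$ for $t\le1/S$. By Lemma \ref{L:stab}(i),
\begin{equation}\label{up}
\theta\le C\delta^a\qquad\text{a.e. in }\{|x-X(t)|\le\delta,\ 0\le t\le1/S\}.
\end{equation}

\smallskip
$\bullet$ (Persistence of the forcing.) Let $\zeta(y)=y_1\chi(|y|)$, where $0\le\chi\in C_c^\infty(0,1)$ and $\chi\not\equiv0$. Put
\[
\zeta_\delta(x,t)=\delta^{-2}\zeta\Big(\frac{x-X(t)}\delta\Big),\qquad H(t)=-\int\theta\,\partial_1\zeta_\delta\,dx .
\]
For small $\delta$ and $t\le1/S$, the support of $\zeta_\delta$ lies in $\Omega$. An integration by parts gives
\[
H(0)=c_2\delta^{a-1},\qquad c_2=a\int y_1^2|y|^{a-2}\chi(|y|)\,dy>0 .
\]

We test \eqref{PM} with $\partial_1\zeta_\delta$. By \eqref{S}, \eqref{up} and the identity $am=a+2$,
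\[
|H'(t)|\le C\int\big(\theta\,|u-X'|\,|\nabla^2\zeta_\delta|+\theta^m|\nabla^3\zeta_\delta|\big)\,dx\le CS\,\delta^{a-1}
\]
for almost every $t\le1/S$. Hence there is $c_3\in(0,1)$ such that
\begin{equation}\label{H}
H(t)\ge\tfrac12c_2\delta^{a-1}\qquad\text{for }0\le t\le t_\delta:=c_3/S .
\end{equation}

\smallskip
$\bullet$ (Conclusion.) We test the vorticity equation with $\zeta_\delta$. Since $\omega_0=0$,
\[
\int_0^{t_\delta}H\,dt=\int(\omega\zeta_\delta)(x,t_\delta)\,dx-\int_0^{t_\delta}\!\!\int\omega\,(u-X')\cdot\nabla\zeta_\delta\,dx\,dt .
\]
The function $\zeta$ has mean zero and $\di u=0$. Thus neither spatial integral on the right changes when a constant is subtracted from $\omega(\cdot,t)$. The oscillation of $\omega(\cdot,t)$ on $B_\delta(X(t))$ is at most $C\delta^\alpha$. This holds for every $t$, because $u$ is continuous. By \eqref{S}, the right side is therefore at most $C\delta^\alpha(1+St_\delta)\le C\delta^\alpha$.

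Together with \eqref{H}, this gives
\[
\delta^{a-1-\alpha}\le C\log(1/\delta)
\]
for all small $\delta$. This is impossible, since $a<1+\alpha$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{L:stab}]
(i) We use Yudovich's argument \cite{Y} in $H^{-1}$. The function $z=\theta-\theta^n$ is bounded uniformly in $n$, has mean zero, and satisfies
\[
\partial_tz=\Delta\big(\theta^m-(\theta^n)^m\big)-\di\big(uz+(u-u^n)\theta^n\big).
\]
Put $\psi=(-\Delta)^{-1}z$ and $E=\norm{\nabla\psi}_2^2$. Then $\norm{\nabla\psi}_\infty\le C$, $\psi\in L^\infty(0,T;H^2)$ and $\partial_t\psi\in L^\infty(0,T;L^2)$. Hence $E$ is absolutely continuous, and
\[
\frac12E'+\int z\big(\theta^m-(\theta^n)^m\big)=\int\nabla u:\nabla\psi\otimes\nabla\psi+\int\theta^n(u-u^n)\cdot\nabla\psi .
\]
The integrand on the left is at least $|z|^{m+1}$. By \eqref{CZ}, the first term on the right is at most $CqE^{1-1/q}$ for every $q\ge2$. Choosing $q=2\log(e+1/E)$, we get
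\[
E'+2\int|z|^{m+1}\le CE\log(e+1/E)+C\norm{u-u^n}_\infty .
\]
Since $E(0)\to0$, Osgood's lemma gives $\sup_{[0,T]}E\to0$ as $n\to\infty$. Integrating the last inequality in time, we conclude that $z\to0$ in $L^{m+1}(\T^2\times(0,T))$.

(ii) Take $(u^n,\theta^n)$ as in (i), with $u^n$ a mollification of $u$ in space and time. The difference $z=\theta^n-\vartheta$ satisfies
\[
\partial_tz+u^n\cdot\nabla z=\Delta\big((\theta^n)^m-\vartheta^m\big)-(u^n-v)\cdot\nabla\vartheta .
\]
We multiply by $\operatorname{sign}z=\operatorname{sign}((\theta^n)^m-\vartheta^m)$ and integrate. The transport term vanishes, and the diffusion term is nonpositive by Kato's inequality. This proves \eqref{L1} for $(u^n,\theta^n)$. By (i), we may let $n\to\infty$ along a subsequence for almost every $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} D. G. Aronson and J. Graveleau, \emph{A self-similar solution to the focusing problem for the porous medium equation}, European J. Appl. Math. \textbf{4} (1993), 65--81.

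\bibitem{C} D. Chae, \emph{Global regularity for the 2D Boussinesq equations with partial viscosity terms}, Adv. Math. \textbf{203} (2006), 497--513.

\bibitem{CH1} J. Chen and T. Y. Hou, \emph{Finite time blowup of 2D Boussinesq and 3D Euler equations with $C^{1,\alpha}$ velocity and boundary}, Comm. Math. Phys. \textbf{383} (2021), 1559--1667.

\bibitem{CH2} J. Chen and T. Y. Hou, \emph{Stable nearly self-similar blowup of the 2D Boussinesq and 3D Euler equations with smooth data I: Analysis}, arXiv:2210.07191.

\bibitem{CHKK} Y.-S. Chung, S. Hwang, K. Kang and J. Kim, \emph{H\"older continuity of Keller--Segel equations of porous medium type coupled to fluid equations}, J. Differential Equations \textbf{263} (2017), 2157--2212.

\bibitem{DP} R. Danchin and M. Paicu, \emph{Global well-posedness issues for the inviscid Boussinesq system with Yudovich's type data}, Comm. Math. Phys. \textbf{290} (2009), 1--14.

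\bibitem{DG} J. I. D\'iaz and G. Galiano, \emph{Existence and uniqueness of solutions of the Boussinesq system with nonlinear thermal diffusion}, Topol. Methods Nonlinear Anal. \textbf{11} (1998), 59--82.

\bibitem{DB} E. DiBenedetto, \emph{Intrinsic Harnack type inequalities for solutions of certain degenerate parabolic equations}, Arch. Rational Mech. Anal. \textbf{100} (1988), 129--147.

\bibitem{HK} T. Hmidi and S. Keraani, \emph{On the global well-posedness of the Boussinesq system with zero viscosity}, Indiana Univ. Math. J. \textbf{58} (2009), 1591--1618.

\bibitem{H} A. Huang, \emph{The 2D Euler--Boussinesq equations in planar polygonal domains with Yudovich's type data}, arXiv:1405.2631.

\bibitem{HZ} S. Hwang and Y. P. Zhang, \emph{Continuity results for degenerate diffusion equations with $L^p_tL^q_x$ drifts}, Nonlinear Anal. \textbf{211} (2021), 112413; arXiv:1906.04961.

\bibitem{KZ} I. Kim and Y. P. Zhang, \emph{Regularity properties of degenerate diffusion equations with drifts}, SIAM J. Math. Anal. \textbf{50} (2018), 4371--4406.

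\bibitem{KZ2} I. Kim and Y. P. Zhang, \emph{Porous medium equation with a drift: free boundary regularity}, Arch. Ration. Mech. Anal. \textbf{242} (2021), 1177--1228.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., Providence, 1968.

\bibitem{LX} D. Li and X. Xu, \emph{Global wellposedness of an inviscid 2D Boussinesq system with nonlinear thermal diffusivity}, Dyn. Partial Differ. Equ. \textbf{10} (2013), 255--265.

\bibitem{MP} C. Marchioro and M. Pulvirenti, \emph{Mathematical theory of incompressible nonviscous fluids}, Springer, New York, 1994.

\bibitem{MM} O. Melkemi and Y. Maafa, \emph{On the well-posedness of the 2D Euler--B\'enard system with nonlinear thermal diffusivity}, Rocky Mountain J. Math., accepted paper.

\bibitem{Y} V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. i Mat. Fiz. \textbf{3} (1963), 1032--1066.

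\bibitem{Z} K. Zhao, \emph{2D inviscid heat conductive Boussinesq equations on a bounded domain}, Michigan Math. J. \textbf{59} (2010), 329--352.

\end{thebibliography}

\end{document}
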